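\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[left=2.8cm,right=2.8cm,bottom=3cm,top=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title[Universal minimal flows for pseudo-solenoids]{Universal minimal flows for homeomorphism groups of pseudo-solenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the universal minimal flow of the homeomorphism group of the pseudo-circle and, more generally, of any pseudo-solenoid $X$. It is isomorphic to every minimal subflow of an explicit boundary of a locally compact space, whose points are the pointed proper subcontinua of $X$ marked with a cohomology class. Iyer and Boro\'{n}ski--Kwiatkowska had shown that this flow is not metrizable. The main ingredient is a canonical Ramsey theorem for maps of the circle. We also characterize the groups of homeomorphisms of the pseudo-circle that fix a point in every flow of the full homeomorphism group.
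\end{abstract}

\maketitle

\section{Introduction}\label{Section:introduction}

The \emph{universal minimal flow} $M(G)$ of a topological group $G$ is the minimal continuous action of $G$ on a nonempty compact Hausdorff space that has every other such action as a factor. Pestov proved that it is a point for the group of increasing homeomorphisms of the interval, and that it is the circle for the group of orientation preserving homeomorphisms of the circle \cite{pestov98}. Kechris, Pestov, and Todorcevic then connected the computation of $M(G)$ with Ramsey theory in a systematic way \cite{kpt}. Other continua whose homeomorphism groups have been treated include the Lelek fan \cite{lelek}, generalized Wa\.{z}ewski dendrites \cite{kwiatkowska}, and the universal Knaster continuum \cite{iyer_knaster}. In the last case the flow is not metrizable, and it is described as a minimal subflow of the Stone--\v{C}ech compactification of a countable group.

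The problem for hereditarily indecomposable continua goes back to Uspenskij, who posed it for the pseudo-arc \cite{uspenskij}. Recall that a continuum is a compact connected metric space, and that it is \emph{hereditarily indecomposable} if any two of its subcontinua are disjoint or nested. Apart from the pseudo-arc, the hereditarily indecomposable circle-like continua are the \emph{pseudo-solenoids}. These are the hereditarily indecomposable inverse limits $X$ of circles whose first \v{C}ech cohomology group $H^{1}(X)$ is nonzero. Fearnley showed that they are classified by $H^{1}(X)$, which is a subgroup of $\mathbb{Q}$ \cite{fearnley}. The one with $H^{1}(X)\cong \Z$ is Bing's \emph{pseudo-circle}, which we denote by $C$.

Iyer recently related universal minimal flows of homeomorphism groups to an approximate Ramsey property, and proved that $M(\Homeo(X))$ is not metrizable when $X$ is the universal pseudo-solenoid \cite{iyer}. Boro\'{n}ski and Kwiatkowska extended this to all pseudo-solenoids \cite{boronski}, using the work of Kennedy and Rogers on the orbits of the action on $X$ \cite{kennedy}; see also \cite{revisited}. These results bound the flow from below, and they leave open the problem of identifying it. Here we solve this problem for every pseudo-solenoid. The statement requires a few definitions.

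We write $\T=\R/\Z$ and regard $H^{1}(X)$ as the group of homotopy classes $[\phi]$ of continuous maps $\phi:X\rightarrow \T$. Such a map is \emph{essential} if $[\phi]\neq 0$. Spaces of maps carry the supremum metric, and spaces of compact sets carry the Hausdorff metric. The \emph{Samuel compactification} $sU$ of a uniform space $U$ is the compact Hausdorff space whose continuous functions are the bounded uniformly continuous functions on $U$.

Let $\mathcal{I}$ be the space of compact intervals of $\R$, including singletons. A \emph{flag} is the image $\alpha \subset \mathcal{I}$ of a continuous path $[0,1]\rightarrow \mathcal{I}$ that is nondecreasing under inclusion and starts at a singleton $\{a\}$. We call $a$ the \emph{root} of $\alpha$, and we call the largest interval in $\alpha$ its \emph{top}. Suppose that $K$ is a proper subcontinuum of a pseudo-solenoid $X$ and $x\in K$. The subcontinua of $K$ containing $x$ form an arc that is linearly ordered by inclusion. Moreover, the restriction to $K$ of any continuous $\phi :X\rightarrow \T$ has a lift $\tilde{\phi}:K\rightarrow \R$. Hence the \emph{trace}
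\begin{equation*}
\tr_{\phi }(x,K)=\{\tilde{\phi}(K^{\prime }):K^{\prime }\text{ is a continuum and }x\in K^{\prime }\subset K\}
\end{equation*}
is a flag, well defined up to integer translation. We write $\ell _{\phi }(K)$ for the length of its top $\tilde{\phi}(K)$.

Let $Y$ be the set of triples $y=(x,K,\xi )$, where $x$ and $K$ are as above and $\xi \in H^{1}(X)\setminus \{0\}$. The group $G=\Homeo(X)$ acts on $Y$ by $gy=(gx,gK,\xi \circ g^{-1})$. We give $Y$ the uniformity generated by the discrete metric on the last coordinate together with the pseudometrics
\begin{equation*}
d_{\phi }(y,y^{\prime })=\min_{k\in \Z}d\left( \tr_{\phi }(x,K),\tr_{\phi }(x^{\prime },K^{\prime })+k\right) .
\end{equation*}
We will check that $Y$ is homeomorphic to the locally compact space $X\times [0,1)\times (H^{1}(X)\setminus \{0\})$, and that $G$ acts continuously on $sY$. The \emph{boundary} $\Omega (X)\subset sY$ is the set of limits of nets $(x_{i},K_{i},\xi _{i})$ such that $K_{i}\rightarrow X$ and each element of $H^{1}(X)$ is eventually an integer multiple of $\xi _{i}$.

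\begin{theorem}
\label{Theorem:main}Let $X$ be a pseudo-solenoid and $G=\Homeo(X)$. Then $\Omega (X)$ is a $G$-flow that admits a continuous equivariant map into every $G$-flow. Consequently, every minimal subflow of $\Omega (X)$ is isomorphic to $M(G)$.
\end{theorem}

For the pseudo-circle only the two generators $\xi$ of $H^{1}(C)$ contribute, and $\Omega (C)$ is the remainder of a compactification of $C\times [0,1)\times \{\pm 1\}$. The description in Theorem \ref{Theorem:main} is of the same kind as the one for the Knaster continuum. The ambient flow is explicit, while a minimal subflow of it is obtained from Zorn's lemma.

Behind Theorem \ref{Theorem:main} is a canonical Ramsey theorem, which has the following finite form. If $f:\T\rightarrow \T$ is continuous with lift $F:\R\rightarrow \R$, define the \emph{type} of $f$ to be the pair consisting of its degree and the flag $\{F([0,t]):0\leq t\leq 1\}$, taken up to integer translation.

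\begin{theorem}
\label{Theorem:Ramsey}Let $f_{1},\ldots ,f_{r}:\T\rightarrow \T$ be continuous maps of nonzero degree, let $c$ be a bounded uniformly continuous real function on the space of continuous maps $\T\rightarrow \T$, and let $\varepsilon >0$. There is a continuous $u:\T\rightarrow \T$ of degree one such that $|c(f_{i}\circ u)-c(f_{j}\circ u)|<\varepsilon $ whenever $f_{i}$ and $f_{j}$ have the same type.
\end{theorem}

Theorem \ref{Theorem:main} turns questions about all the flows of $G$ into questions about subcontinua of $X$. We illustrate this with fixed points. Choose $\phi :C\rightarrow \T$ whose class generates $H^{1}(C)$, and for $g\in \Homeo(C)$ set
\begin{equation}
\tau (g)=\lim_{n\rightarrow \infty }\frac{1}{n}\limsup_{K\rightarrow C}\left( \ell _{\phi }(g^{n}K)-\ell _{\phi }(K)\right) .  \label{Equation:tau}
\end{equation}
We will show that $\tau $ is a nonzero homogeneous quasimorphism that does not depend on $\phi $.

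\begin{theorem}
\label{Theorem:fixed}A subgroup $\Gamma $ of $\Homeo(C)$ fixes a point in every $\Homeo(C)$-flow if and only if $\Gamma $ fixes a point of $C$, $\Gamma $ acts trivially on $H^{1}(C)$, and $\tau $ vanishes on $\Gamma $.
\end{theorem}

The proofs use idempotent ultrafilters. Their use for Lipschitz colorings, together with the observation that errors in the supremum metric do not add up under concatenation, is due to Gowers \cite{gowers}. Lupini multiplied idempotents in order of increasing range to obtain ultrafilters that are compatible with all nondecreasing surjections \cite[Lemma 2.1]{lupini}. We form such products along flags, and we use crookedness to make them compatible with maps that are not monotone. Chains of subcontinua were introduced in the study of universal minimal flows by Uspenskij \cite{uspenskij}.

There are three further sections. Section \ref{Section:Ramsey} contains the ultrafilter construction and the proof of Theorem \ref{Theorem:Ramsey}. Theorem \ref{Theorem:main} is proved in Section \ref{Section:flow}, and Theorem \ref{Theorem:fixed} in Section \ref{Section:fixed}.

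\section{A Ramsey theorem for maps of the circle}\label{Section:Ramsey}

We use the following standard properties of Samuel compactifications. A uniformly continuous map from $U$ to a compact space extends continuously to $sU$. In particular a uniformly continuous map $U\rightarrow U^{\prime }$ induces a map $sU\rightarrow sU^{\prime }$, which we denote by the same symbol. The closure in $sU$ of a subspace $A$ is $sA$. A \emph{test function} on a pseudometric space $U$ is a bounded $1$-Lipschitz real function. The test functions determine the topology and the uniformity of $sU$, and a test function on a subspace extends to a test function on $U$. Finally, if $G$ is a group of homeomorphisms of a compact metric space, with the supremum metric, then $sG$ is a $G$-flow under left translation and it maps equivariantly into every $G$-flow; see \cite{pestov_book}.

For a metric space $K$, let $W(K)$ be the semigroup of nonempty finite words $u=(u_{0},\ldots ,u_{m})$ with letters in $K$, under concatenation. The \emph{mesh} of $u$ is the largest distance between consecutive letters, and is $0$ if $m=0$. A \emph{stretching} of $u$ is a word obtained by replacing each letter with one or more copies of itself. Let $d(u,v)$ be the infimum of $\max_{i}d(u_{i}^{\prime },v_{i}^{\prime })$ over stretchings $u^{\prime },v^{\prime }$ of $u,v$ of equal length. This is the discrete Fr\'{e}chet distance. It is a pseudometric, because two stretchings of a word have a common stretching. For $u\in W(\R)$ we let $\bar{u}:[0,1]\rightarrow \R$ be the polygonal path with $\bar{u}(i/m)=u_{i}$, which is constant if $m=0$.

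Let $\beta W(K)$ be the space of ultrafilters on the set $W(K)$. We write $(pu)\,\varphi (u)$ when the set of words satisfying $\varphi $ belongs to $p$. The product given by $A\in pq\Leftrightarrow (pu)(qv)\ uv\in A$ makes $\beta W(K)$ a compact right topological semigroup \cite{hindman}. Define an extended pseudometric on $\beta W(K)$ by
\begin{equation}
d(p,q)=\sup_{c}\Big|\lim_{u\rightarrow p}c(u)-\lim_{u\rightarrow q}c(u)\Big|=\sup \{\dist(A,B):A\in p,\ B\in q\}.  \label{Equation:distance}
\end{equation}
Here $c$ ranges over the test functions, and $\dist(A,B)$ is the infimum of $d(u,v)$ for $u\in A$ and $v\in B$. To see that the two suprema agree, use sets on which $c$ is almost constant for one inequality, and $c=\min \{\dist(\cdot ,A),\dist(A,B)\}$ for the other. We write $p\sim q$ if $d(p,q)=0$. The basic estimate is
\begin{equation}
d(pq,p^{\prime }q^{\prime })\leq \max \{d(p,p^{\prime }),d(q,q^{\prime })\}.  \label{Equation:max}
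\end{equation}
Indeed, let $r$ exceed the right hand side, and let $A\in pq$ and $A^{\prime }\in p^{\prime }q^{\prime }$. By \eqref{Equation:distance} there are $u,u^{\prime }$ with $d(u,u^{\prime })<r$ such that $(qv)\,uv\in A$ and $(q^{\prime }v)\,u^{\prime }v\in A^{\prime }$. Then there are $v,v^{\prime }$ with $d(v,v^{\prime })<r$ such that $uv\in A$ and $u^{\prime }v^{\prime }\in A^{\prime }$, and we have $d(uv,u^{\prime }v^{\prime })<r$.

A map $f:K\rightarrow K^{\prime }$ acts on words letter by letter, and so induces a homomorphism $\beta W(K)\rightarrow \beta W(K^{\prime })$. By \eqref{Equation:distance} we have $d(fp,f^{\prime }p)\leq d(f,f^{\prime })$. Also, if $f$ sends points at distance at most $\delta $ to points at distance at most $\varepsilon $, then $d(p,q)<\delta $ implies $d(fp,fq)\leq \varepsilon $.

Suppose that $K$ is compact. An \emph{ultrapath} in $K$ is an ultrafilter on $W(K)$ along which the mesh tends to $0$. It goes \emph{from $x$ to $y$} if $x$ and $y$ are the limits of the first and last letter. The product of an ultrapath from $x$ to $y$ and one from $y$ to $z$ is an ultrapath from $x$ to $z$. Continuous images of ultrapaths are ultrapaths, and ultrapaths at distance $0$ have the same endpoints. Any two points of a continuum are joined by words of arbitrarily small mesh, and hence by an ultrapath.

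A word $u\in W(\R)$ is \emph{$\delta $-crooked} if for all indices $i\leq j$ there are $i\leq j^{\prime }\leq i^{\prime }\leq j$ with $|u_{i^{\prime }}-u_{i}|\leq \delta $ and $|u_{j^{\prime }}-u_{j}|\leq \delta $. The same definition applies to functions on $[0,1]$. If $u$ is $\delta $-crooked and has mesh at most $\delta $, then $\bar{u}$ is $2\delta $-crooked. An ultrapath $p$ in an interval is \emph{crooked} if for every $\delta >0$ the set of $\delta $-crooked words belongs to $p$. Continuous maps between intervals preserve this property. We will use the \emph{crookedness factorization theorem} \cite[Theorem 2.24]{bartos}:

\begin{quote}
For every continuous surjection $g:[0,1]\rightarrow [0,1]$ and $\eta >0$ there is $\delta >0$ such that for every $\delta $-crooked continuous surjection $v:[0,1]\rightarrow [0,1]$ there is a continuous $h:[0,1]\rightarrow [0,1]$ with $d(v,g\circ h)\leq \eta $.
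\end{quote}

The next lemma is a form of the well known crookedness of hereditarily indecomposable continua \cite{krasinkiewicz}. Throughout this section we fix a nondegenerate hereditarily indecomposable continuum $P$, points $x_{0},x_{1}\in P$, and a continuous map $\pi :P\rightarrow [0,1]$ with $\pi (x_{0})=0$ and $\pi (x_{1})=1$.

\begin{lemma}
\label{Lemma:crooked}If $q$ is an ultrapath in $P$ and $f:P\rightarrow \R$ is continuous, then $fq$ is crooked.
\end{lemma}

\begin{proof}
Otherwise there are $\delta >0$ and words $u^{n}\in W(P)$ with mesh tending to $0$ such that $fu^{n}$ is not $\delta $-crooked. Passing to subwords, we can assume that the failure occurs for the first letter $a_{n}$ and the last letter $b_{n}$ of $u^{n}$. Let $j_{n}$ be the least index $j$ with $|f(u_{j}^{n})-f(b_{n})|\leq \delta $. Put $A_{n}=\{u_{j}^{n}:j<j_{n}\}$ and $B_{n}=\{u_{j}^{n}:j\geq j_{n}\}$. Then $|f-f(b_{n})|>\delta $ on $A_{n}$ and $|f-f(a_{n})|>\delta $ on $B_{n}$. In particular $j_{n}>0$. Along a subsequence, $a_{n},b_{n},A_{n},B_{n}$ converge to some $a,b,A,B$. As the mesh tends to $0$, the sets $A$ and $B$ are continua and they intersect. However $a\in A\setminus B$ and $b\in B\setminus A$, which contradicts hereditary indecomposability.
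\end{proof}

\begin{lemma}
\label{Lemma:idempotent}There is an idempotent ultrapath $e$ in $[0,1]$ from $0$ to $0$ such that

\begin{enumerate}
\item $epe\sim e$ for every crooked ultrapath $p$ in $[0,1]$ from $0$ to $0$, and

\item for every continuum $K$ and continuous surjection $f:K\rightarrow [0,1]$ there is an ultrapath $q$ in $K$ with $fq\sim e$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $S$ of crooked ultrapaths in $[0,1]$ from $0$ to $0$ is closed in $\beta W([0,1])$. We check that it is a semigroup. Let $u,v\in W([0,1])$ be $\delta $-crooked words of mesh at most $\delta $, such that the last letter of $u$ and the first letter of $v$ are at most $\delta $. It suffices to show that $uv$ is $2\delta $-crooked, and for this we only need to consider a letter $u_{i}$ of $u$ and a letter $v_{j}$ of $v$. If $u_{i}\leq v_{j}$, then $|v_{k}-u_{i}|\leq \delta $ for some $k\leq j$, and we apply the crookedness of $v$ to $k\leq j$. If $u_{i}>v_{j}$, then $|u_{k}-v_{j}|\leq \delta $ for some $k\geq i$, and we apply the crookedness of $u$ to $i\leq k$.

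Let $e$ be an idempotent in the smallest two-sided ideal of $S$. Then $eSe$ is a group with identity $e$ \cite[Theorems 1.59 and 2.8]{hindman}. For $a,b,c\in eSe$, inequality \eqref{Equation:max} gives
\begin{equation}
d(a,c)=d(ab^{-1}b,bb^{-1}c)\leq \max \{d(a,b),d(b,c)\}.  \label{Equation:ultrametric}
\end{equation}
Fix $p\in S$ and $n\geq 1$. For $0\leq k\leq n$ let $p_{k}\in S$ be the image of $p$ under $t\mapsto kt/n$. Then $d(ep_{k}e,ep_{k+1}e)\leq 1/n$, and so $d(ep_{0}e,epe)\leq 1/n$ by \eqref{Equation:ultrametric}. Since $p_{0}$ does not depend on $n$, we get $epe\sim ep_{0}e$. Now $p_{0}$ is at distance $0$ from the principal ultrafilter of the one-letter word $(0)$. Thus $epe\sim e(0)e$ for every $p\in S$. Comparing with the case $p=e$ gives (1).

The elements of $S$ that concentrate on words containing both of the letters $0$ and $1$ form a two-sided ideal. It is nonempty, by Lemma \ref{Lemma:crooked} applied to $\pi $ and an ultrapath in $P$ that concentrates on words leading from $x_{0}$ to $x_{1}$ and back. Therefore $e$ belongs to this ideal.

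To prove (2), consider for $A\in e$ and $\eta >0$ the set $D(A,\eta )$ of words $v\in W(K)$ of mesh at most $\eta $ with $\dist(fv,A)\leq 3\eta $. We claim that it is nonempty. Choose $w=(w_{0},\ldots ,w_{n})\in W(K)$ such that $w$ and $fw$ have mesh at most $\eta $ and $fw$ contains the letters $0$ and $1$. Put $g=\overline{fw}$. By the factorization theorem there are $u=(u_{0},\ldots ,u_{m})\in A$ of mesh at most $\eta $ and a continuous $h:[0,1]\rightarrow [0,1]$ with $d(\bar{u},g\circ h)\leq \eta $. Take a partition $0=t_{0}<\cdots <t_{N}=1$ that includes all the points $j/m$ and satisfies $|h(t_{i+1})-h(t_{i})|\leq 1/n$. The word $v$ with letters $v_{i}=w_{\lfloor nh(t_{i})\rfloor }$ has mesh at most $\eta $. In the list
\begin{equation*}
f(v_{i}),\quad g(h(t_{i})),\quad \bar{u}(t_{i}),\quad u_{\lfloor mt_{i}\rfloor }
\end{equation*}
consecutive terms differ by at most $\eta $, and $(u_{\lfloor mt_{i}\rfloor })_{i}$ is a stretching of $u$. Hence $v\in D(A,\eta )$, as claimed. It follows that the sets $D(A,\eta )$ form a filter base. Any ultrafilter $q$ containing them is an ultrapath, and $fq\sim e$ by \eqref{Equation:distance}.
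\end{proof}

For $J=[a,b]\in \mathcal{I}$, let $e_{J}$ be the image of $e$ under $t\mapsto a+(b-a)t$. This is an idempotent ultrapath in $J$ from $\min J$ to $\min J$, and $d(e_{J},e_{J^{\prime }})\leq d(J,J^{\prime })$. Lemma \ref{Lemma:idempotent} holds for $e_{J}$ with $J$ and $\min J$ in place of $[0,1]$ and $0$. When $J$ is a singleton this is trivial, because any two ultrafilters on $W(J)$ are then at distance $0$. For a word $\sigma =(J_{0},\ldots ,J_{m})\in W(\mathcal{I})$ set
\begin{equation*}
e_{\sigma }=e_{J_{0}}e_{J_{1}}\cdots e_{J_{m}}.
\end{equation*}
Since the factors are idempotent, stretching $\sigma $ does not change $e_{\sigma }$. Thus \eqref{Equation:max} gives
\begin{equation}
d(e_{\sigma },e_{\sigma ^{\prime }})\leq d(\sigma ,\sigma ^{\prime }).  \label{Equation:sigma}
\end{equation}
We call $\sigma $ \emph{unimodal} if $J_{0}$ and $J_{m}$ are singletons and $J_{0}\subset \cdots \subset J_{l}\supset \cdots \supset J_{m}$ for some $l$, where the inclusions need not be strict. The next lemma is the main step in the proof of all three theorems.

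\begin{lemma}
\label{Lemma:product}Let $\delta ,\varepsilon >0$, and let $F:\R\rightarrow \R$ be a continuous map such that $|F(s)-F(t)|\leq \varepsilon $ whenever $|s-t|\leq 3\delta $. If $\sigma $ is unimodal and has mesh at most $\delta $, then $d(Fe_{\sigma },e_{F\sigma })\leq 3\varepsilon $.
\end{lemma}

\begin{proof}
We first note that, if $J,J^{\prime }\in \mathcal{I}$ are nested in either order and $p$ is a crooked ultrapath in $J\cup J^{\prime }$ from $\min J$ to $\min J^{\prime }$, then
\begin{equation}
d(e_{J}\,p\,e_{J^{\prime }},e_{J}e_{J^{\prime }})\leq 2d(J,J^{\prime }).  \label{Equation:absorb}
\end{equation}
Indeed, let $I=J\cap J^{\prime }$ and let $\rho :J\cup J^{\prime }\rightarrow I$ be the nearest point retraction. Then $\rho p$ is a crooked ultrapath in $I$ from $\min I$ to $\min I$, so $e_{I}(\rho p)e_{I}\sim e_{I}$. By \eqref{Equation:max}, both $e_{J}pe_{J^{\prime }}$ and $e_{J}e_{J^{\prime }}$ are within $d(J,J^{\prime })$ of $e_{I}$.

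Next we realize $\sigma =(J_{0},\ldots ,J_{m})$ in $P$. After stretching $\sigma $, we can assume that $0<l<m$. Consider the word $u=(\min J_{0},\max J_{0},\ldots ,\min J_{m},\max J_{m})$. We have $\bar{u}([0,1])=J_{l}$, and
\begin{equation*}
\bar{u}\big(\big[0,\tfrac{2k+1}{2m+1}\big]\big)=J_{k}\text{ for }k<l,\qquad \bar{u}\big(\big[\tfrac{2k}{2m+1},1\big]\big)=J_{k}\text{ for }k>l.
\end{equation*}
The subcontinua of $P$ containing $x_{0}$ form an arc ordered by inclusion, and their images under $\pi $ are all the intervals $[0,t]$. The same holds for $x_{1}$ and the intervals $[t,1]$. Hence, for $f=\bar{u}\circ \pi $, there are continua
\begin{equation*}
\{x_{0}\}=K_{0}\subset \cdots \subset K_{l}=P\supset \cdots \supset K_{m}=\{x_{1}\}
\end{equation*}
with $f(K_{k})=J_{k}$ for every $k$.

By Lemma \ref{Lemma:idempotent}(2) there are ultrapaths $q_{k},q_{k}^{\prime }$ in $K_{k}$ with $fq_{k}\sim e_{J_{k}}$ and $Ffq_{k}^{\prime }\sim e_{F(J_{k})}$. Join the end of $q_{k}$ to the beginning of $q_{k}^{\prime }$ by an ultrapath $r_{k}$ in $K_{k}$. For $k<m$, join the end of $q_{k}^{\prime }$ to the beginning of $q_{k+1}$ by an ultrapath $r_{k}^{\prime }$ in $K_{k}\cup K_{k+1}$. Set
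\begin{equation*}
q=q_{0}r_{0}q_{0}^{\prime }r_{0}^{\prime }\;q_{1}r_{1}q_{1}^{\prime }r_{1}^{\prime }\cdots q_{m}r_{m}q_{m}^{\prime }.
\end{equation*}
By Lemma \ref{Lemma:crooked}, $p_{k}=f(r_{k}q_{k}^{\prime }r_{k}^{\prime })$ is a crooked ultrapath in $J_{k}\cup J_{k+1}$ from $\min J_{k}$ to $\min J_{k+1}$. Also $f(q_{m}r_{m}q_{m}^{\prime })\sim e_{J_{m}}$, as $J_{m}$ is a singleton. Using that each $e_{J_{k}}$ is idempotent, we obtain
\begin{equation*}
fq\sim (e_{J_{0}}p_{0}e_{J_{1}})(e_{J_{1}}p_{1}e_{J_{2}})\cdots (e_{J_{m-1}}p_{m-1}e_{J_{m}}).
\end{equation*}
Therefore $d(fq,e_{\sigma })\leq 2\delta $ by \eqref{Equation:absorb} and \eqref{Equation:max}, and so $d(Ffq,Fe_{\sigma })\leq \varepsilon $.

Now apply $Ff$ to the same product, this time singling out the factors $q_{k}^{\prime }$. We have $Ff(q_{0}r_{0}q_{0}^{\prime })\sim e_{F(J_{0})}$, and $Ff(r_{k}^{\prime }q_{k+1}r_{k+1})$ is a crooked ultrapath in $F(J_{k})\cup F(J_{k+1})$ from $\min F(J_{k})$ to $\min F(J_{k+1})$. Since $F\sigma $ has mesh at most $\varepsilon $, the same computation gives $d(Ffq,e_{F\sigma })\leq 2\varepsilon $. The lemma follows from the triangle inequality.
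\end{proof}

We now let the mesh tend to $0$. Let $\mathcal{P}$ be the space of continuous functions $[0,1]\rightarrow \R$. A uniformly continuous $F:\R\rightarrow \R$ acts on $\mathcal{P}$ by composition, and hence on $s\mathcal{P}$. It acts on flags by $F\alpha =\{F(J):J\in \alpha \}$.

\begin{proposition}
\label{Proposition:paths}One can assign to each pair of flags $\alpha ,\beta $ with the same top a point $\mathcal{V}(\alpha ,\beta )\in s\mathcal{P}$ in such a way that

\begin{enumerate}
\item $\mathcal{V}(\alpha ,\beta )$ is in the closure of the set of paths from the root of $\alpha $ to the root of $\beta $,

\item $|c(\mathcal{V}(\alpha ,\beta ))-c(\mathcal{V}(\alpha ^{\prime },\beta ^{\prime }))|\leq 5\max \{d(\alpha ,\alpha ^{\prime }),d(\beta ,\beta ^{\prime })\}$ for every test function $c$, and

\item $F\mathcal{V}(\alpha ,\beta )=\mathcal{V}(F\alpha ,F\beta )$ for every uniformly continuous $F:\R\rightarrow \R$.
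\end{enumerate}
\end{proposition}

\begin{proof}
Let $H$ be the group of increasing homeomorphisms of $[0,1]$. Every $H$-flow has a fixed point \cite{pestov98}, so we can choose an $H$-fixed point $\mu \in sH$. For $v\in \mathcal{P}$, let $v^{\ast }\in s\mathcal{P}$ be the image of $\mu $ under the uniformly continuous map $h\mapsto v\circ h$. Then $(v\circ h)^{\ast }=v^{\ast }$ for $h\in H$, and $(F\circ v)^{\ast }=Fv^{\ast }$. If $c$ is a test function on $\mathcal{P}$, then so is $v\mapsto c(v^{\ast })$. The latter is invariant under precomposition with elements of $H$, and hence with their uniform limits, the nondecreasing surjections of $[0,1]$. Stretching a word $u$ changes $\bar{u}$ by such a precomposition. So $u\mapsto c(\bar{u}^{\ast })$ is a test function on $W(\R)$. Setting $\kappa (p)=\lim_{u\rightarrow p}\bar{u}^{\ast }$ for $p\in \beta W(\R)$, we get
\begin{equation}
|c(\kappa (p))-c(\kappa (q))|\leq d(p,q).  \label{Equation:kappa}
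\end{equation}

A \emph{sample} of $(\alpha ,\beta )$ is a unimodal word that increases within $\alpha $ up to the common top and then decreases within $\beta $. There are samples of arbitrarily small mesh. Two samples of mesh at most $\delta $ are both within $\delta $ of the sample obtained by merging them. By \eqref{Equation:sigma} and \eqref{Equation:kappa}, $c(\kappa (e_{\sigma }))$ converges as the mesh of the sample $\sigma $ tends to $0$, for every test function $c$. Hence $\kappa (e_{\sigma })$ converges in $s\mathcal{P}$, and we let $\mathcal{V}(\alpha ,\beta )$ be its limit. Since $e_{\sigma }$ concentrates on words that begin with the root of $\alpha $ and end with the root of $\beta $, (1) holds.

For $t\in [0,1]$, let $\alpha (t)$ be the unique interval in $\alpha $ whose length is $t$ times that of the top. Suppose that $d(\alpha ,\alpha ^{\prime })\leq r$. Then the tops are within $r$ of each other, so their lengths differ by at most $2r$. Pick $J^{\prime }\in \alpha ^{\prime }$ with $d(\alpha (t),J^{\prime })\leq r$. The intervals $J^{\prime }$ and $\alpha ^{\prime }(t)$ are nested and their lengths differ by at most $4r$. Thus $d(\alpha (t),\alpha ^{\prime }(t))\leq 5r$. Now (2) follows from \eqref{Equation:sigma} and \eqref{Equation:kappa}, using the samples formed by the intervals $\alpha (k/N)$ and $\beta (k/N)$.

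To prove (3), fix $\varepsilon >0$, take $\delta \in (0,\varepsilon )$ as in Lemma \ref{Lemma:product}, and let $\sigma $ be a sample of $(\alpha ,\beta )$ of mesh at most $\delta $. Then $F\sigma $ is a sample of $(F\alpha ,F\beta )$ of mesh at most $\varepsilon $. The ultrafilter $e_{\sigma }$ concentrates on words $u$ of mesh at most $2\delta $, and these satisfy $d(F\circ \bar{u},\overline{Fu})\leq \varepsilon $. For a test function $c$ we therefore have $|c(F\kappa (e_{\sigma }))-c(\kappa (Fe_{\sigma }))|\leq \varepsilon $. By Lemma \ref{Lemma:product} and \eqref{Equation:kappa},
\begin{equation*}
|c(F\kappa (e_{\sigma }))-c(\kappa (e_{F\sigma }))|\leq 4\varepsilon .
\end{equation*}
Letting $\varepsilon \rightarrow 0$ gives (3).
\end{proof}

It remains to close up the paths. Let $\mathcal{L}$ be the space of continuous maps $\T\rightarrow \T$.

\begin{proposition}
\label{Proposition:loops}One can assign to each flag $\alpha $ and nonzero integer $n$ a point $\mathcal{U}(\alpha ,n)\in s\mathcal{L}$, which depends on $\alpha $ only up to integer translation, in such a way that

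\begin{enumerate}
\item $\mathcal{U}(\alpha ,n)$ is in the closure of the set of maps of degree $n$,

\item $|c(\mathcal{U}(\alpha ,n))-c(\mathcal{U}(\alpha ^{\prime },n))|\leq 5d(\alpha ,\alpha ^{\prime })$ for every test function $c$, and

\item $f\mathcal{U}(\alpha ,n)=\mathcal{U}(F\alpha ,kn)$ whenever $f\in \mathcal{L}$ has degree $k\neq 0$ and lift $F$, and the top of $\alpha $ has length at least $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $J=[a,b]$ be the top of $\alpha $. Define a flag $\alpha ^{n}$ by adding to $\alpha $ the intervals $[a,b+t]$ for $0\leq t\leq n$ if $n>0$, and the intervals $[a+t,b]$ for $n\leq t\leq 0$ if $n<0$. The flags $\alpha ^{n}$ and $(\alpha +n)^{-n}$ have the same top. By Proposition \ref{Proposition:paths}(1), the point $\mathcal{V}(\alpha ^{n},(\alpha +n)^{-n})$ belongs to $s\mathcal{P}_{n}$, where $\mathcal{P}_{n}=\{v\in \mathcal{P}:v(1)=v(0)+n\}$. Reduction modulo $1$ is a $1$-Lipschitz map from $\mathcal{P}_{n}$ onto the maps of degree $n$. We let $\mathcal{U}(\alpha ,n)$ be the image of $\mathcal{V}(\alpha ^{n},(\alpha +n)^{-n})$ under this map. Proposition \ref{Proposition:paths}(3) for $t\mapsto t+1$ gives $\mathcal{U}(\alpha +1,n)=\mathcal{U}(\alpha ,n)$. Property (1) is clear, and (2) holds because $\alpha \mapsto \alpha ^{n}$ is $1$-Lipschitz.

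For (3) it is enough to show that $F(\alpha ^{n})=(F\alpha )^{kn}$ when $b-a\geq 1$. Indeed, we can then apply this identity also to $\alpha +n$ and $-n$, and use Proposition \ref{Proposition:paths}(3). Reflecting the domain or the range of $F$, we can assume that $n,k>0$. Since $b-a\geq 1$, the interval $[a,b+n]$ is the union of $J+j$ for $j=0,\ldots ,n$, and $F(J+j)=F(J)+jk$. Hence, as $t$ goes from $0$ to $n$, the minimum of $F([a,b+t])$ remains equal to $\min F(J)$, while the maximum increases continuously from $\max F(J)$ to $\max F(J)+kn$. This is the required identity.
\end{proof}

\begin{proof}[Proof of Theorem \protect\ref{Theorem:Ramsey}]
Let $\alpha =\{[0,t]:0\leq t\leq 1\}$. If $f_{i}$ and $f_{j}$ have the same type, then $f_{i}\mathcal{U}(\alpha ,1)=f_{j}\mathcal{U}(\alpha ,1)$ by Proposition \ref{Proposition:loops}(3). So the required inequalities define a neighborhood of $\mathcal{U}(\alpha ,1)$ in $s\mathcal{L}$. This neighborhood contains a map of degree one by Proposition \ref{Proposition:loops}(1).
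\end{proof}

\section{The universal minimal flow for pseudo-solenoids}\label{Section:flow}

Fix a pseudo-solenoid $X$. Let $G=\Homeo(X)$ and $\Omega =\Omega (X)$, and let $\mathcal{E}$ be the space of continuous maps $X\rightarrow \T$. Write $X$ as an inverse limit of circles, with projections $\pi _{k}\in \mathcal{E}$ and bonding maps $b_{k}$, so that $\pi _{k}=b_{k}\circ \pi _{k+1}$. Since $H^{1}(X)\neq 0$, we can assume that every $b_{k}$ has nonzero degree. Then $H^{1}(X)$ is the increasing union of the infinite cyclic groups generated by the classes $[\pi _{k}]$, and the maps $f\circ \pi _{k}$ with $f\in \mathcal{L}$ are dense in $\mathcal{E}$. If $K$ is a proper subcontinuum, then $\pi _{k}(K)\neq \T$ for large $k$. Thus every element of $\mathcal{E}$ has a real lift on $K$, as stated in the introduction.

We need the homogeneity of the pseudo-circle as a Fra\"{\i}ss\'{e} limit, proved by Barto\v{s} and Kubi\'{s} \cite[\S 5]{bartos}. It states that if the classes of $\phi ,\psi :C\rightarrow \T$ both generate $H^{1}(C)$ and $\varepsilon >0$, then $d(\phi \circ h,\psi )<\varepsilon $ for some $h\in \Homeo(C)$. This extends to $X$ as follows.

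\begin{lemma}
\label{Lemma:homogeneous}If $\phi ,\psi \in \mathcal{E}$ are essential and homotopic, then $\psi $ belongs to the closure of $\{\phi \circ g:g\in G\}$.
\end{lemma}

\begin{proof}
Let $\pi :C\rightarrow \T$ be the angular coordinate of an essential copy of $C$ in the annulus. Its class generates $H^{1}(C)$. A map in the class $n[\pi ]$ with $n\neq 0$ has the form $n(\pi +\lambda )$ for a continuous real function $\lambda $. So the case $X=C$ follows from the result just quoted.

In general, by Fearnley's classification, $X$ is homeomorphic to the inverse limit of the covering spaces
\begin{equation*}
C_{k}=\{(x,t)\in C\times \R/N_{k}\Z:\pi (x)=t\bmod 1\}
\end{equation*}
for suitable integers $1=N_{0}\mid N_{1}\mid N_{2}\mid \cdots $, and each $C_{k}$ is a pseudo-circle; see \cite{fearnley}, \cite[Example 1]{heath}, and the account in \cite{boronski}. Thus $X$ consists of the pairs $(x,s)$ with $x\in C$, $s=(s_{k})\in \varprojlim \R/N_{k}\Z$, and $\pi (x)=s_{0}$. Write $\psi =\phi +\lambda $ with $\lambda $ real valued. After a small perturbation, we can assume that $\phi $ and $\lambda $ factor through some $C_{k}$, and we regard $\phi ,\psi $ as essential homotopic maps on $C_{k}$. Given $0<\varepsilon <1/2$, the first case yields $h\in \Homeo(C_{k})$ with $d(\phi \circ h,\psi )<\varepsilon $. Then $h$ fixes the nonzero class $[\phi ]$, so it acts trivially on $H^{1}(C_{k})$. Therefore $h(x,t)=(h_{0}(x,t),t+\nu (x,t))$ for a continuous real function $\nu $. The formula $g(x,s)=(h_{0}(x,s_{k}),s+\nu (x,s_{k}))$ defines a continuous bijection of $X$ that covers $h$. Hence $g\in G$ and $d(\phi \circ g,\psi )<\varepsilon $.
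\end{proof}

For $y=(x,K,\xi )\in Y$ we write $\tr_{\phi }(y)$ and $\ell _{\phi }(y)$ for $\tr_{\phi }(x,K)$ and $\ell _{\phi }(K)$. Traces are always compared up to integer translation. If $g\in G$, $f\in \mathcal{L}$ has lift $F$, and $\lambda :X\rightarrow \R$ is continuous, then the definition gives
\begin{equation}
\tr_{\phi }(gy)=\tr_{\phi \circ g}(y),\qquad \tr_{f\circ \phi }(y)=F\tr_{\phi }(y),\qquad d(\tr_{\phi +\lambda }(y),\tr_{\phi }(y))\leq \Vert \lambda \Vert _{\infty }.  \label{Equation:trace}
\end{equation}
If $d(\phi ,\psi )<1/2$, then $\psi =\phi +\lambda $ with $\Vert \lambda \Vert _{\infty }=d(\phi ,\psi )$. It follows from \eqref{Equation:trace} that in the definition of the uniformity of $Y$ it is enough to use the pseudometrics $d_{\pi _{k}}$.

\begin{lemma}
\label{Lemma:space}The following assertions hold.

\begin{enumerate}
\item If $\phi $ is essential, then $\ell _{\phi }(K)\rightarrow \infty $ as $K\rightarrow X$.

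\item $Y$ is homeomorphic to $X\times [0,1)\times (H^{1}(X)\setminus \{0\})$.

\item $sY$ is a $G$-flow, and $\Omega $ is a nonempty closed invariant subset of $sY$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $m(\phi )=\liminf_{K\rightarrow X}\ell _{\phi }(K)$. By \eqref{Equation:trace} and Lemma \ref{Lemma:homogeneous}, $m(\phi )$ depends only on the nonzero class $[\phi ]$. As $\phi $ is onto, $m(\phi )\geq 1$. For a positive integer $M$, let $w_{M}\in \mathcal{L}$ be the degree one map with lift $t\mapsto t+M\sin 2\pi t$. This lift oscillates by at least $M-1$ on any interval of length $1/2$. So $m(\phi )=m(w_{M}\circ \phi )\geq M-1$ for every $M$.

(2) Take a Whitney map, that is, a continuous function on the subcontinua of $X$ that is strictly increasing and has value $0$ on singletons and $1$ on $X$ \cite{illanes}. For $x\in X$ and $t\in [0,1]$ there is exactly one continuum $K(x,t)$ containing $x$ with Whitney value $t$. By compactness it depends continuously on $(x,t)$. This identifies $Y$ with the product as a set. A lift of $\phi $ on a proper subcontinuum extends to a neighborhood of it, so the traces are continuous for the product topology. They determine $\phi (x)$ and $\phi (K)$ for every $\phi \in \mathcal{E}$, so the uniformity is Hausdorff. Fix an essential $\phi $. By (1), the sets $\{y:\ell _{\phi }(y)\leq M,\ \xi =\xi _{0}\}$ are compact for the product topology, and hence the two topologies agree on them. Every point has such a set as a neighborhood in both topologies.

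(3) By \eqref{Equation:trace}, each $g\in G$ is a uniform isomorphism of $Y$, and $d_{\phi }(gy,y)\rightarrow 0$ uniformly in $y$ as $g$ tends to the identity. Moreover any $g$ close to the identity fixes $[\pi _{0}]$, and hence all of $H^{1}(X)$. So $G$ acts norm-continuously on each bounded uniformly continuous function on $Y$, which means that it acts continuously on $sY$. The set $\Omega $ is invariant by its definition. It is the intersection of the closures of the nonempty decreasing sets $\{(x,K,\xi ):d(K,X)<2^{-k},\ [\pi _{k}]\in \Z\xi \}$.
\end{proof}

\begin{proof}[Proof of Theorem \protect\ref{Theorem:main}]
It suffices to construct a continuous equivariant map $\theta :\Omega \rightarrow sG$. Indeed, $\Omega $ then maps into every $G$-flow, so each minimal subflow of $\Omega $ maps onto every minimal $G$-flow. This property characterizes $M(G)$ up to isomorphism \cite{pestov_book}.

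In this proof $\phi $ and $\psi $ range over the essential maps. Let $R_{\phi }:sG\rightarrow s\mathcal{E}$ be induced by the uniformly continuous map $g\mapsto \phi \circ g$. If $A,B\subset G$ are at positive distance, then so are $\pi _{k}\circ A$ and $\pi _{k}\circ B$ for large $k$. Therefore the maps $R_{\phi }$ separate the points of $sG$, and together they embed $sG$ into a power of $s\mathcal{E}$. We will define $\theta $ by giving its coordinates $R_{\phi }\circ \theta $.

For each nonzero $\xi \in H^{1}(X)$ choose $\rho _{\xi }\in \mathcal{E}$ whose class lies in the $G$-orbit of $\xi $, in such a way that $\rho _{\xi }$ depends only on this orbit. Precomposition with $\rho _{\xi }$ is a $1$-Lipschitz map $\mathcal{L}\rightarrow \mathcal{E}$, so it extends to a map $s\mathcal{L}\rightarrow s\mathcal{E}$. Let $Y_{\phi }$ be the set of $y=(x,K,\xi )\in Y$ such that $[\phi ]=n\xi $ for some integer $n$. This integer is unique and nonzero, and we set
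\begin{equation*}
\theta _{\phi }(y)=\mathcal{U}(\tr_{\phi }(y),n)\circ \rho _{\xi }\in s\mathcal{E}.
\end{equation*}
If $c$ is a test function on $\mathcal{E}$ and $y,y^{\prime }\in Y_{\phi }$ have the same last coordinate, then $|c(\theta _{\phi }(y))-c(\theta _{\phi }(y^{\prime }))|\leq 5d_{\phi }(y,y^{\prime })$ by Proposition \ref{Proposition:loops}(2). Thus $\theta _{\phi }$ is uniformly continuous, and it extends continuously to the closure of $Y_{\phi }$ in $sY$, which contains $\Omega $. We claim that, for $z\in \Omega $,

\begin{enumerate}
\item $\theta _{\phi }(gz)=\theta _{\phi \circ g}(z)$ for $g\in G$,

\item $|c(\theta _{\phi }(z))-c(\theta _{\psi }(z))|\leq 5d(\phi ,\psi )$ if $c$ is a test function and $d(\phi ,\psi )<1/2$,

\item $\theta _{f\circ \phi }(z)=f\theta _{\phi }(z)$ if $f\in \mathcal{L}$ has nonzero degree, and

\item $\theta _{\phi }(z)\in R_{\phi }(sG)$.
\end{enumerate}

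For (1), observe that $[\phi ]=n(\xi \circ g^{-1})$ if and only if $[\phi \circ g]=n\xi $, and that $\rho _{\xi \circ g^{-1}}=\rho _{\xi }$. So (1) holds on $Y_{\phi \circ g}$ by \eqref{Equation:trace}. Similarly, (2) holds on $Y_{\phi }=Y_{\psi }$ by \eqref{Equation:trace} and Proposition \ref{Proposition:loops}(2). By Proposition \ref{Proposition:loops}(3), assertion (3) holds on $\{y\in Y_{\phi }:\ell _{\phi }(y)\geq 1\}$, and the closure of this set contains $\Omega $ by Lemma \ref{Lemma:space}(1). For (4), let $y\in Y_{\phi }$ with $[\phi ]=n\xi $, and choose $g\in G$ with $[\rho _{\xi }]=\xi \circ g$. If $v\in \mathcal{L}$ has degree $n$, then $v\circ \rho _{\xi }$ is homotopic to $\phi \circ g$. By Lemma \ref{Lemma:homogeneous} it belongs to the closed set $R_{\phi }(sG)$. Hence (4) holds on $Y_{\phi }$ by Proposition \ref{Proposition:loops}(1). All four assertions pass to $\Omega $ by continuity.

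Fix $z\in \Omega $. The closed sets
\begin{equation*}
Q_{k}=\{p\in sG:R_{\pi _{k}}(p)=\theta _{\pi _{k}}(z)\}
\end{equation*}
are nonempty by (4). They are decreasing by (3), since $\pi _{k}=b_{k}\circ \pi _{k+1}$ and $R_{f\circ \phi }=fR_{\phi }$. Let $p$ be a point of their intersection. By (3) we have $R_{\phi }(p)=\theta _{\phi }(z)$ for every essential $\phi $ of the form $f\circ \pi _{k}$. Both sides are continuous in $\phi $: the right hand side by (2), and the left hand side because $d(\phi \circ g,\psi \circ g)=d(\phi ,\psi )$ for $g\in G$. Hence $R_{\phi }(p)=\theta _{\phi }(z)$ for every essential $\phi $.

This condition determines $p$, and we set $\theta (z)=p$. The map $\theta $ is continuous because its coordinates $\theta _{\phi }$ are continuous. Finally, (1) gives
\begin{equation*}
R_{\phi }(\theta (gz))=\theta _{\phi \circ g}(z)=R_{\phi \circ g}(\theta (z))=R_{\phi }(g\theta (z))
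\end{equation*}
for every $\phi $, so $\theta $ is equivariant.
\end{proof}

The non-metrizability theorem of \cite{iyer,boronski} can be read off from this description. Fix an essential $\phi $ and $z\in \Omega $. If $g$ acts trivially on $H^{1}(X)$, then $y\mapsto \ell _{\phi }(gy)-\ell _{\phi }(y)$ is bounded and uniformly continuous by \eqref{Equation:trace}. Let $\Delta _{\phi }(g,z)$ be its value at $z$. For $s\in \R$, the function $\chi _{s}=\exp (is\ell _{\phi })$ extends to a continuous function of modulus one on $sY$, and
\begin{equation}
\chi _{s}(gz)=\exp (is\Delta _{\phi }(g,z))\,\chi _{s}(z).  \label{Equation:character}
\end{equation}
With $w_{M}$ as in the proof of Lemma \ref{Lemma:space}, use Lemma \ref{Lemma:homogeneous} to choose $g_{M}\in G$ such that $d(\phi \circ g_{M},w_{M}\circ \phi )<1/2$. Then $g_{M}$ acts trivially on $H^{1}(X)$, and
\begin{equation}
\ell _{\phi }(g_{M}K)\geq \ell _{\phi }(K)+2M-3\quad \text{whenever }\ell _{\phi }(K)\geq 1.  \label{Equation:unbounded}
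\end{equation}
Thus $\Delta _{\phi }(g_{M},z)\rightarrow \infty $. If a subsequence of $(g_{M}z)$ converged, then along it $\exp (is\Delta _{\phi }(g_{M},z))$ would converge for every $s$. This is impossible by the Riemann--Lebesgue lemma and dominated convergence. So $M(G)$ is not even sequentially compact.

\section{A fixed point theorem for the pseudo-circle}\label{Section:fixed}

We now take $X=C$. We can then assume that each $[\pi _{k}]$ generates $H^{1}(C)$. In this section $\phi $ and $\psi $ denote maps whose classes generate $H^{1}(C)$. Since $\ell _{-\phi }=\ell _{\phi }$, the difference $\ell _{\psi }-\ell _{\phi }$ is bounded by \eqref{Equation:trace}. The next lemma uses the monotone upper and lower maps familiar from the rotation theory of circle maps \cite{alseda}.

\begin{lemma}
\label{Lemma:oscillation}The upper and lower limits of $\ell _{\psi }(K)-\ell _{\phi }(K)$ as $K\rightarrow C$ differ by at most $2$.
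\end{lemma}

\begin{proof}
By approximation and a change of signs, we can assume that $\phi =f_{1}\circ \pi _{k}$ and $\psi =f_{2}\circ \pi _{k}$, where $f_{1},f_{2}$ have degree one. For their lifts $F_{1},F_{2}$ put $F_{i}^{+}(b)=\max_{t\leq b}F_{i}(t)$ and $F_{i}^{-}(a)=\min_{t\geq a}F_{i}(t)$. These functions are nondecreasing and commute with $t\mapsto t+1$. The difference of two such functions is periodic and has oscillation at most $1$. If $K$ is close to $C$, then $\tilde{\pi}_{k}(K)=[a,b]$ has length at least $1$ by Lemma \ref{Lemma:space}(1), and so
\begin{equation*}
\ell _{\psi }(K)-\ell _{\phi }(K)=(F_{2}^{+}-F_{1}^{+})(b)-(F_{2}^{-}-F_{1}^{-})(a).
\end{equation*}
The right hand side has oscillation at most $2$.
\end{proof}

For $g\in G$ set $\Delta _{\phi }(g)=\limsup_{K\rightarrow C}(\ell _{\phi }(gK)-\ell _{\phi }(K))$. By Lemma \ref{Lemma:oscillation} with $\psi =\phi \circ g$, the corresponding lower limit is at least $\Delta _{\phi }(g)-2$. Inserting the term $\ell _{\phi }(hK)$ in the difference $\ell _{\phi }(ghK)-\ell _{\phi }(K)$, we get
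\begin{equation*}
\Delta _{\phi }(g)+\Delta _{\phi }(h)-2\leq \Delta _{\phi }(gh)\leq \Delta _{\phi }(g)+\Delta _{\phi }(h).
\end{equation*}
Thus $\Delta _{\phi }$ is a quasimorphism. The limit in \eqref{Equation:tau} exists by subadditivity. It is the homogenization of $\Delta _{\phi }$, and it satisfies
\begin{equation}
\Delta _{\phi }(g)-2\leq \tau (g)\leq \Delta _{\phi }(g).  \label{Equation:defect}
\end{equation}
It does not depend on $\phi $ because $\ell _{\psi }-\ell _{\phi }$ is bounded, and it is nonzero by \eqref{Equation:unbounded}.

\begin{proof}[Proof of Theorem \protect\ref{Theorem:fixed}]
By Theorem \ref{Theorem:main}, $\Gamma $ fixes a point in every $G$-flow if and only if it fixes a point of $\Omega $.

Suppose that $\Gamma $ fixes $z\in \Omega $. The first and last coordinates on $Y$ are uniformly continuous. They induce equivariant maps from $\Omega $ to $C$ and to the set of the two generators of $H^{1}(C)$. So $\Gamma $ fixes a point of $C$ and acts trivially on $H^{1}(C)$. For $g\in \Gamma $, equation \eqref{Equation:character} gives $\exp (is\Delta _{\phi }(g,z))=1$ for every $s$, that is, $\Delta _{\phi }(g,z)=0$. This number lies between the lower and upper limits of $\ell _{\phi }(gK)-\ell _{\phi }(K)$, and hence $0\leq \Delta _{\phi }(g)\leq 2$. Applying this to the powers of $g$ shows that $\tau (g)=0$.

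Conversely, suppose that $\Gamma $ fixes $x\in C$ and a generator $\xi $ of $H^{1}(C)$, and that $\tau $ vanishes on $\Gamma $. Fix positive integers $k,n$ and a finite symmetric set $E\subset \Gamma $ containing the identity. Put $\ell =\ell _{\pi _{0}}+\cdots +\ell _{\pi _{k}}$. By \eqref{Equation:defect} we have $\Delta _{\pi _{i}}\leq 2$ on $\Gamma $ for every $i$. So there is a proper subcontinuum $K$ containing $x$ such that $d(K,C)<1/n$ and
\begin{equation*}
\ell (gK)\leq \ell (K)+2k+3\quad \text{for all }g\in E^{2n}.
\end{equation*}
The continua $gK$ for $g\in \Gamma $ all contain $x$, so they are nested. For $0\leq j\leq 2n$ let $K_{j}$ be the largest of the continua $gK$ with $g\in E^{j}$. Then $K=K_{0}\subset \cdots \subset K_{2n}$, and there is an odd $j$ such that $\ell (K_{j+1})-\ell (K_{j-1})\leq (2k+3)/n$. Since $E$ is symmetric,
\begin{equation*}
K_{j-1}\subset gK_{j}\subset K_{j+1}\quad \text{for all }g\in E.
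\end{equation*}
Let $y=(x,K_{j},\xi )$, so that $gy=(x,gK_{j},\xi )$. Of the two flags $\tr_{\pi _{i}}(y)$ and $\tr_{\pi _{i}}(gy)$, one is an initial segment of the other. Their distance is therefore at most the difference of the lengths of their tops. As each $\ell _{\pi _{i}}$ is monotone, we obtain $d_{\pi _{i}}(gy,y)\leq (2k+3)/n$ for $g\in E$ and $i\leq k$.

Now take $n=k^{2}$, and let $k$ and $E$ increase. This gives a net of points $y\in Y$ whose second coordinates tend to $C$, and such that $d_{\pi _{i}}(gy,y)\rightarrow 0$ for every $g\in \Gamma $ and every $i$. The points $gy$ and $y$ have the same last coordinate. Hence $c(gy)-c(y)\rightarrow 0$ for every bounded uniformly continuous function $c$ on $Y$. Any cluster point of this net in $sY$ belongs to $\Omega $ and is fixed by $\Gamma $.
\end{proof}

\end{document}
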